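\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\c}{{\mathbb C}}
\renewcommand{\o}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Deformations of fibered Moishezon spaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

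\begin{abstract}
Koll\'ar showed that the plurigenera of a projective variety of general type with canonical singularities do not change under small deformations. We extend this to Moishezon spaces for which only the base and the general fiber of a suitable fibration are projective. For example, it is enough that the general Albanese fiber be projective.
\end{abstract}

\maketitle

The main result of this note weakens the projectivity assumption of \cite[Thm.1]{kol}.

\begin{thm}\label{main.thm}
Let $g:X\to S$ be a flat, proper morphism of complex spaces and $0\in S$ a point. Suppose that $X_0$ is a Moishezon space of general type with canonical singularities. Let $h:X_0\to B$ be a fibration whose base and general fiber are projective, and assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For some ample line bundle $A$ on $B$, the pull-back $h^*A$ extends to a neighborhood of $X_0$. \textup{(}This is automatic if $H^2(X_0,\o_{X_0})=0$.\textup{)}
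\item $R^1h_*\o_{X_0}=0$.
\item $h$ is the Stein factorization of the Albanese morphism of $X_0$.
\end{enumerate}
Then, for all $s$ in a neighborhood of $0$,
\begin{enumerate}
\item $P_r(X_s)=P_r(X_0)$ for every $r\geq 1$, and
\item $X_s$ is a Moishezon space of general type with canonical singularities.
\end{enumerate}
\end{thm}

A {\it Moishezon space} is an irreducible, reduced, compact complex space that is bimeromorphic to a projective variety. By \cite[7.3]{artin} it is a proper algebraic space. A {\it fibration} is a surjective morphism with connected fibers onto a normal space. We write $P_r$ for the $r$th plurigenus of a resolution. For a space $Y$ with canonical singularities it equals $h^0(Y,\omega_Y^{[r]})$.

\medskip

{\it Comments \ref{main.thm}.3.}
If $B$ is a point, then (a) holds and $X_0$ is projective. This is the case treated in \cite{kol}, where the nearby fibers are also shown to be projective. Koll\'ar suggests in \cite[1.3]{kol} that (\ref{main.thm}.1) should hold for every Moishezon $X_0$ of general type with canonical singularities. We do not prove this in full; see Section~\ref{open.sec}.

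Theorem~\ref{main.thm} makes no projectivity assumption on the special fibers of $h$. If $\dim B\geq \dim X_0-2$, then the general fiber is automatically projective, so no such assumption on the fibers remains.

Invariance of plurigenera for projective families is due to \cite{siu, nak}. Takayama \cite{tak} treats families that are bimeromorphic to projective ones. Rao and Tsai \cite{rt} allow Moishezon fibers, but they assume that the nearby fibers are Moishezon or of general type. Here that is part of the conclusion. For smooth K\"ahler families, invariance was proved recently in \cite{lpwz, hl}. A K\"ahler Moishezon manifold is projective \cite{moi}, so these last results do not apply to a non-projective $X_0$ of general type.

In cases (b) and (c) the morphism $h$ deforms with $X_0$. We pass to the relative canonical model over the deformed base and apply Koll\'ar's theorem twice, first to the fibers of $h$ and then to this model.

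In case (a) the morphism $h$ need not deform, even locally over $B$. The next result says that pluricanonical forms on the projective part of $h$ lift nevertheless. Let $\dd$ be a disc with coordinate $t$. Each subspace $(t^N=0)\subset X$ is an algebraic space by \cite[7.3]{artin}. Thus a Zariski open subset $U\subset X_0$ that is a scheme determines a formal scheme $\hat U$ over $\c[[t]]$. Sections over $U$ and $\hat U$ are always understood algebraically.

\begin{thm}\label{lift.thm}
Let $g:X\to\dd$ be flat and proper, where $X_0$ is a Moishezon space with canonical singularities. Let $U\subset X_0$ be a Zariski open subset that is projective over an affine variety $B^\circ$, and assume that $K_U$ is big over $B^\circ$.

Then there is an $m_0>0$ such that the restriction map
$$
H^0\bigl(\hat U,\omega_X^{[m]}\otimes H\bigr)\to H^0\bigl(U,\omega_U^{[m]}\otimes H|_U\bigr)
$$
is surjective for every positive multiple $m$ of $m_0$ and every line bundle $H$ on $X$ that is trivial on $U$.
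\end{thm}

It follows that the obstructions to lifting sections of $\omega_{X_0}^{[m]}\otimes h^*A^k$ lie over a proper closed subset of $B$. For $k\gg 1$ there are far fewer obstructions than sections. In Paragraph~\ref{a.pf} we deduce that $g$ is bimeromorphic to a projective morphism.

\section{Examples and consequences}

\begin{defn}
Let $Y$ be a Moishezon space of general type with canonical singularities. We call $Y$ {\it tame} if (\ref{main.thm}.1--2) hold for every flat, proper $g:X\to S$ with $X_0\cong Y$. If $Y$ is projective, then it is tame by \cite[Thm.1]{kol}.
\end{defn}

\begin{cor}\label{cases.cor}
Let $Y$ be an $n$-dimensional Moishezon space of general type with canonical singularities. Then $Y$ is tame in each of the following cases.
\begin{enumerate}
\item The Albanese image of $Y$ has dimension $\geq n-2$.
\item $H^2(Y,\o_Y)=0$, and some morphism $Y\to\p^N$ has image of dimension $\geq n-2$.
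\item There is a fibration $h:Y\to B$, with $B$ smooth and projective, whose general fiber $F$ is projective and satisfies $H^1(F,\o_F)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) and (2) take the Stein factorization. Its general fiber has canonical singularities and dimension $\leq 2$. It is projective, since Moishezon surfaces with rational singularities are projective \cite{artin62}. Now apply cases (c) and (a) of Theorem~\ref{main.thm}.

For (3), let $W\to Y$ be a resolution with $W$ projective, let $h':W\to B$ be the composite, and set $e=\dim F$. By \cite{kol86}, $Rh'_*\omega_W$ is the direct sum of its shifted cohomology sheaves and $R^eh'_*\omega_W=\omega_B$. Since $Y$ has rational singularities, duality gives
$$
R^1h_*\o_Y\cong R^1h'_*\o_W\cong {\mathcal H}om\bigl(R^{e-1}h'_*\omega_W,\omega_B\bigr).
$$
This sheaf is torsion free of rank $0$, so case (b) applies.
\end{proof}

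The general problem reduces to spaces without irregular covers. The proof is in Paragraph~\ref{red.pf}.

\begin{cor}\label{red.cor}
Suppose that there is a Moishezon space of general type with canonical singularities that is not tame, and let $Y$ be one of the smallest possible dimension. Then $H^1(Y',\o_{Y'})=0$ for every finite \'etale cover $Y'\to Y$.
\end{cor}

The spaces covered by Theorem~\ref{main.thm} need not be modifications of projective varieties.

\begin{exmp}
Let $V\subset\p^3\times\p^1$ be a general hypersurface of bidegree $(5,3)$ containing a line $Z\subset\p^3\times\{0\}$. It is smooth, its Picard number is 2, and $\omega_V=\o_V(1,1)$. The normal bundle of $Z$ is a non-split extension of $\o$ by $\o(-3)$, hence it is $\o(-1)\oplus\o(-2)$.

Blow up $Z$. The exceptional divisor $E\cong{\mathbb F}_1$ contains disjoint sections $C, C'$ with $(E\cdot C)=-1$ and $(E\cdot C')=-2$. The normal bundle of $C$ is $\o(-1)^{\oplus 2}$. Flopping $C$ gives a smooth Moishezon 3-fold $Y$ of general type, with a fibration $h:Y\to\p^1$ whose general fiber is a quintic surface. Thus $Y$ is tame by (\ref{cases.cor}.3). So is every space with canonical singularities that is obtained from $Y$ by further bimeromorphic changes over finitely many points of $\p^1$.

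Suppose that the transform on $Y$ of the class $\o_V(\alpha,\beta)-aE$ is nef. The general fiber of $h$, the flopped curve and $C'$ give
$$
\alpha\geq 0,\qquad \alpha+a\leq 0,\qquad \alpha+2a\geq 0.
$$
Hence $\alpha=a=0$. So every nef class on $Y$ comes from $\p^1$, and $Y$ has no generically finite morphism to a projective variety.
\end{exmp}

\section{Relative canonical models}

We use the terminology of \cite{km}. The disc $\dd$ is shrunk whenever necessary.

\begin{say}[Known results]\label{known}
We rely on the following theorems.

\smallskip
(\ref{known}.1) Let $g:X\to S$ be flat and proper, and assume that $X_0$ has canonical singularities. Then, over a neighborhood of $0$, all fibers have canonical singularities and $K_{X/S}$ is $\q$-Cartier. If $S=\dd$, then the pair $(X,X_0)$ is canonical. See \cite[VI.5.2]{nak} and \cite[Lem.10 and Rem.10.3]{kol}.

\smallskip
(\ref{known}.2) Let $g:X\to\dd$ be flat and proper, with connected fibers that have canonical singularities. Then every $P_r(X_t)$ is independent of $t$, provided that either $g$ is bimeromorphic over $\dd$ to a projective morphism \cite[Thm.1.1]{tak}, or uncountably many fibers are of general type \cite[Thm.1.2]{rt}.

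\smallskip
(\ref{known}.3) Let $h:X_0\to B$ be a morphism of compact complex spaces such that $h_*\o_{X_0}=\o_B$ and $R^1h_*\o_{X_0}=0$. Then, for every deformation $X\to\dd$ of $X_0$, there is a deformation $T\to\dd$ of $B$ and a morphism $X\to T$ over $\dd$ that extends $h$ \cite[11.4]{km92}.

\smallskip
(\ref{known}.4) Let $f:Y\to T$ be a projective morphism, with $Y$ nonsingular and $K_Y$ big over $T$. Then $\bigoplus_m f_*\omega_Y^m$ is locally finitely generated. Its $\proj$, the {\it canonical model} of $Y$ over $T$, is birational to $Y$ and has canonical singularities, and its canonical class is ample over $T$. This is \cite{bchm} for varieties, \cite[Thm.1.8]{fuj} for complex spaces, and \cite{lm} for excellent $\q$-schemes with a dualizing complex. The relative Kawamata--Viehweg vanishing theorem also holds in the last two settings; see \cite[Thm.5.2]{fuj} and \cite{mur}.

\smallskip
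A line bundle $L$ is {\it big} for a proper morphism $f:X\to T$ if the map $X\map\p_T(f_*L^m)$ is generically finite onto its image for some $m>0$. In this case $f$ is bimeromorphic over $T$ to a projective morphism: resolve the map and take its Stein factorization.
\end{say}

The next lemma replaces Nakayama's extension theorem, which is used in \cite[Par.8]{kol}. The comparison of discrepancies in its proof is a known technique. For projective bimeromorphic contractions it appears, for example, in \cite[Sec.2]{hl}.

\begin{lem}\label{model.lem}
Let $f:X\to T$ be a proper surjection of normal, irreducible spaces, in one of the following two settings.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ and $T$ are complex spaces, and $t:T\to\dd$ is a proper surjection.
\item $T=\spec R$, where $R$ is a quotient of $\c[x_1,\dots,x_e][[t]]$ in which $t\neq 0$, and $f$ is projective.
\end{enumerate}
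Assume that $X_0:=(t=0)\subset X$ is reduced and irreducible, that $(X,X_0)$ is canonical, and that $K_X$ is big over $T$. Then the canonical model $X^{\rm c}$ of $X$ over $T$ exists, and
\begin{enumerate}
\item $X^{\rm c}_0$ is reduced and irreducible, and $X\map X^{\rm c}$ is an isomorphism at the general point of $X_0$,
\item the pair $(X^{\rm c},X^{\rm c}_0)$ is canonical, and
\item $X^{\rm c}_0$ is normal and has canonical singularities, and $K_{X^{\rm c}_0}$ is ample over $T$.
\end{enumerate}
\end{lem}

\begin{proof}
The rings in (ii) are excellent and have dualizing complexes. In both settings $X$ has canonical singularities and is birational over $T$ to a nonsingular space that is projective over $T$. Thus $X^{\rm c}=\proj_T\bigoplus_m f_*\omega_X^{[m]}$ exists by (\ref{known}.4).

Take a common log resolution $p:Y\to X$, $q:Y\to X^{\rm c}$ with $q$ projective. The fibers of $Y\to T$ are then projective, hence so are the fibers of $p$. Write
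$$
K_Y=p^*K_X+F=q^*K_{X^{\rm c}}+G.
$$
Here $F$ is effective and $p$-exceptional, and $G$ is effective and $q$-exceptional. For sufficiently divisible $m$, the fixed part of $|mK_Y|$ over $T$ is $mG$, and it contains $mF$. Therefore
$$
p^*K_X=q^*K_{X^{\rm c}}+E,
\eqno{(\ref{model.lem}.4)}
$$
where $E:=G-F$ is effective and $q$-exceptional.

We claim that every $p$-exceptional prime divisor $D$ is $q$-exceptional. Suppose not, and let $\Gamma$ be an irreducible component of a general fiber of $D\to p(D)$. (In setting (ii), take the generic fiber.) It is a projective variety of positive dimension that lies over a point of $T$. Since $q$ is generically finite on $\Gamma$, the class $q^*K_{X^{\rm c}}|_\Gamma$ is big. Also, $E|_\Gamma$ is effective since $D\not\subset E$. This contradicts (\ref{model.lem}.4), because $p^*K_X|_\Gamma\equiv 0$.

Thus every irreducible component of $X^{\rm c}_0$ is the transform of a divisor of $X$ on which $t$ vanishes. There is only one such divisor, and $t$ vanishes on it to order 1. This proves (1).

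Let $W\subset Y$ be the transform of $X_0$. Since $p^*X_0=q^*X^{\rm c}_0$ and $(X,X_0)$ is canonical, (\ref{model.lem}.4) gives
$$
K_Y+W=q^*\bigl(K_{X^{\rm c}}+X^{\rm c}_0\bigr)+E',
\eqno{(\ref{model.lem}.5)}
$$
where $E'$ is effective and $q$-exceptional. This holds for every choice of $Y$, which proves (2).

By Kawamata--Viehweg vanishing, $R^1q_*\o_Y(\lceil E'\rceil-W)=0$. Hence
$$
\o_{X^{\rm c}}=q_*\o_Y(\lceil E'\rceil)\to q_*\o_W(\lceil E'\rceil|_W)
$$
is surjective. This map factors through $\o_{X^{\rm c}_0}\subset q_*\o_W$, so these two sheaves are equal and $X^{\rm c}_0$ is normal. As $X^{\rm c}_0$ is a normal Cartier divisor, $(K_{X^{\rm c}}+X^{\rm c}_0)|_{X^{\rm c}_0}=K_{X^{\rm c}_0}$, and this class is ample over $T$. Restricting (\ref{model.lem}.5) to $W$ shows that $X^{\rm c}_0$ has canonical singularities.
\end{proof}

\begin{say}[Proof of Theorem~\ref{lift.thm}]
We run a formal version of the MMP of \cite[Thm.2]{kol}. Only the birational contractions are lifted, not the morphism to $B^\circ$.

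Let $V$ be a variety with canonical singularities and $\hat V$ a flat formal deformation of it over $\c[[t]]$. Call $\hat V$ {\it admissible} if the pair $\bigl(\spec\hat\o_{\hat V,x},(t=0)\bigr)$ is canonical for every closed point $x\in V$. For analytic local rings, and for excellent local $\q$-algebras, being canonical can be checked after completion. Thus $\hat U$ is admissible by (\ref{known}.1).

Since $V$ is Cohen--Macaulay, the relative dualizing sheaves modulo $t^N$ form a coherent sheaf $\omega_{\hat V}$. If $\hat V$ is admissible and $m$ is sufficiently divisible, then its reflexive power $\omega_{\hat V}^{[m]}$ is invertible and restricts to $\omega_V^{[m]}$. For $\hat V=\hat U$ it is the completion of $\omega_X^{[m]}$.

By \cite{bchm}, an MMP with scaling for $U$ over $B^\circ$ terminates. So we have
$$
U=U^0\map U^1\map\cdots\map U^\ell,
$$
where each $U^i$ has canonical singularities and is projective over $B^\circ$, and $K_{U^\ell}$ is nef and big over $B^\circ$. We do not assume $\q$-factoriality, so each step has the form
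$$
V\stackrel{\phi}{\longrightarrow}Z\stackrel{\phi^+}{\longleftarrow}V^+ ,
$$
where $Z$ is normal, both maps are projective and birational, $-K_V$ is $\phi$-ample, and $K_{V^+}$ is $\phi^+$-ample; cf.\ \cite[Def.7]{kol}.

\medskip
{\it Claim.} An admissible deformation $\hat V$ of $V$ determines a formal deformation $\hat Z$ of $Z$, an admissible deformation $\hat V^+$ of $V^+$, and extensions of $\phi$ and $\phi^+$ such that
$$
\phi_*\omega_{\hat V}^{[m]}=\phi^+_*\omega_{\hat V^+}^{[m]}
\quad\text{for all sufficiently divisible $m$.}
\eqno{(*)}
$$

We have $R^1\phi_*\o_V=0$ by vanishing. So $\hat Z:=(Z,\phi_*\o_{\hat V})$ is a flat formal deformation of $Z$. Let $Z'\subset Z$ be an affine open subset and $R:=H^0(Z',\o_{\hat Z})$. Then $R$ is $t$-adically complete and $t$-torsion free, and $R/tR=\o_Z(Z')$. Hence $R$ is a normal domain and a quotient of some $\c[x_1,\dots,x_e][[t]]$.

The line bundle $\omega_{\hat V}^{[-m]}$ is $\phi$-ample. By Grothendieck's existence theorem, the part of $\hat V$ over $Z'$ is the completion of a projective $R$-scheme $\cU$. Every closed point of $\cU$ lies on $(t=0)$, so $\cU$ is normal and the pair $\bigl(\cU,(t=0)\bigr)$ is canonical. The morphism $\cU\to\spec R$ is finite over the generic point of $Z'$, and $H^0(\cU,\o_{\cU})=R$. So it is birational, and $K_{\cU}$ is big over $R$. The dualizing sheaf of $\cU$ is an ${\mathcal E}xt$ sheaf for an embedding into a projective space over $\c[x_1,\dots,x_e][[t]]$, so its completion is $\omega_{\hat V}$.

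Now Lemma~\ref{model.lem} gives the canonical model $\cU^+\to\spec R$. Its central fiber is birational to $Z'$, has canonical singularities, and has ample canonical class over $Z'$. By the uniqueness of canonical models, it is the part of $V^+$ over $Z'$. The completion of $\cU^+$ is admissible by (\ref{model.lem}.2).

Modulo $t^N$, the scheme $\cU^+$ is the restriction to $Z'$ of
$$
\proj\ \textstyle\bigoplus_m\bigl(\phi_*\omega_{\hat V}^{[m]}\bigr)/t^N,
$$
the sum being taken over the multiples of a fixed index. So these schemes glue as $Z'$ varies, and we obtain $\hat V^+$. Finally, $(*)$ holds because $\cU$ and $\cU^+$ have the same pluricanonical forms. This proves the Claim.

\medskip
Let $H$ be a line bundle on $\hat V$ that is trivial on $V$. Since $R^1\phi_*\o_V=0$, a trivializing section lifts over every affine $Z'\subset Z$. Thus $H=\phi^*H_Z$ for a line bundle $H_Z$ on $\hat Z$ that is trivial on $Z$. Set $H^+:=(\phi^+)^*H_Z$. By $(*)$ we get a diagram
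$$
\begin{array}{ccc}
H^0\bigl(\hat V,\omega_{\hat V}^{[m]}\otimes H\bigr)&\cong&H^0\bigl(\hat V^+,\omega_{\hat V^+}^{[m]}\otimes H^+\bigr)\\
\downarrow&&\downarrow\\
H^0\bigl(V,\omega_{V}^{[m]}\bigr)&\cong&H^0\bigl(V^+,\omega_{V^+}^{[m]}\bigr).
\end{array}
$$
It commutes, as one sees on the open set where $\phi$ and $\phi^+$ are isomorphisms.

Apply this to each step of the MMP. Choose $m_0\geq 2$ divisible enough for all the steps; this choice does not depend on $H$. It remains to prove surjectivity on $U^\ell$. Since $B^\circ$ is affine, $H^1(U^\ell,\omega_{U^\ell}^{[m]})=0$ by Kawamata--Viehweg vanishing. So every section lifts, one order at a time. \qed
\end{say}

\section{Proof of Theorem~\ref{main.thm}}

\begin{say}[Reduction to the disc]\label{disc.say}
Let $X_0$ be a Moishezon space of general type with canonical singularities. Suppose that (\ref{main.thm}.1) holds after every base change $(\dd,0)\to(S,0)$. We show that (\ref{main.thm}.1--2) then hold over $S$.

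A resolution of $\red S$ is proper and surjective over $S$, so it is enough to work near each of its points over $0$. Thus we may assume that $S$ is a ball. By (\ref{known}.1) we may also assume that all fibers have canonical singularities and that $\omega_{X/S}^{[m]}$ is invertible, where $m$ is chosen so that $|mK_{X_0}|$ is birational. The fibers are connected, by the semicontinuity of $h^0(X_s,\o_{X_s})$.

The set $\{s: P_m(X_s)\geq P_m(X_0)\}$ is a closed analytic subset. It contains the germ of every line through $0$, so it is all of $S$. By semicontinuity, $P_m(X_s)$ is constant near $0$. By Grauert's theorem, all sections of $\omega_{X_0}^{[m]}$ extend.

The extended sections define an immersion at some smooth point of $X_0$, hence at some point of every nearby fiber. So the nearby fibers are of general type, and in particular Moishezon. Applying (\ref{known}.2) to the lines through $0$ gives (\ref{main.thm}.1), for all $r$ on the same neighborhood.
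\end{say}

From now on $S=\dd$. We first treat the cases where $h$ deforms.

\begin{prop}\label{desc.prop}
Let $g:X\to\dd$ be flat and proper, where $X_0$ is a Moishezon space of general type with canonical singularities. Let $T\to\dd$ be proper with $T_0$ projective, and let $f:X\to T$ be a morphism over $\dd$. Assume that the general fiber of the Stein factorization of $X_0\to T_0$ is tame. Then \textup{(\ref{main.thm}.1)} holds for $g$.
\end{prop}

\begin{proof}
Replace $T$ by the Stein factorization of $X\to f(X)$. Then $T$ is normal, $f$ is surjective with connected fibers, and $\red T_0$ is a projective prime divisor. The function $t$ vanishes to order 1 along $T_0$, since it does so along $X_0$. Thus $T\to\dd$ is smooth at a general point $b\in T_0$.

By generic flatness and the fiberwise flatness criterion, $f$ is flat over a neighborhood of $b$. The fiber $F=f^{-1}(b)$ is tame, so the fibers of $f$ near $b$ all have the same plurigenera. By Grauert's theorem, for sufficiently divisible $m$ the sections of $\omega_F^{[m]}$ extend to sections of $\omega_X^{[m]}$ near $F$. As $F$ is of general type, $K_X$ is big over $T$.

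By (\ref{known}.1) we can apply Lemma~\ref{model.lem}. We get a flat, proper family $X^{\rm c}\to\dd$ whose central fiber is birational to $X_0$ and has canonical singularities. This fiber is projective over $\red T_0$, hence projective. By \cite[Thm.1]{kol}, the plurigenera of $X^{\rm c}_t$ are constant near $0$.

The map $X\map X^{\rm c}$ is an isomorphism outside closed analytic subsets. By (\ref{model.lem}.1), these meet the central fibers in sets of dimension $<\dim X_0$. The same then holds for the nearby fibers. So $X_t$ is bimeromorphic to $X^{\rm c}_t$ for all small $t$.
\end{proof}

\begin{say}[Cases (b) and (c)]\label{bc.pf}
The general fiber of $h$ has canonical singularities, and it is of general type by easy addition. It is projective, hence tame. So it is enough to construct a morphism $f$ as in Proposition~\ref{desc.prop}. In case (b), this is given by (\ref{known}.3).

In case (c) we need the relative Albanese morphism. We recall its construction, since the fibers are not assumed to be K\"ahler. We may assume that $X$ retracts to $X_0$.

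Let $p:W\to X_0$ be a resolution with $W$ projective. We have $R^1p_*\o_W=0$, and so $R^1p_*\z_W=0$ by the exponential sequence. Thus $X_0$ and $W$ have the same $H^1$ with coefficients in $\z$, $\c$ or $\o$. In particular, $H^1(X_0,\c)\to H^1(X_0,\o_{X_0})$ is surjective, with kernel $H^0(W,\Omega^1_W)$.

The $\c\{t\}$-module $M:=(R^1g_*\o_X)_0$ is free, because $H^0(X_0,\o_{X_0})=\c$ lifts. Moreover $M/tM\subset H^1(X_0,\o_{X_0})$. By the Nakayama lemma,
$$
H^1(X_0,\c)\otimes\c\{t\}\to M
$$
is surjective. Its kernel is therefore a direct summand, whose reduction modulo $t$ is $H^0(W,\Omega_W^1)$.

Choose a basis $c_1,\dots,c_q$ of the kernel, and view it as a homomorphism $c:H_1(X,\z)\to\o(\dd)^q$. Since the $c_j$ map to $0$ in $M$, there is a holomorphic map $u$ from the universal abelian cover of $X$ to $\c^q$ such that $\gamma^*u=u+c(\gamma)$ for all $\gamma\in H_1(X,\z)$.

At $t=0$, the map $c$ identifies $H_1(X,\z)/(\text{torsion})$ with the period lattice of $W$. So its image is a lattice for all small $t$. The quotients form a family of complex tori $T\to\dd$ whose central fiber is the Albanese variety of $W$. The map $u$ descends to a morphism $f:X\to T$ that extends the Albanese morphism of $X_0$. \qed
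\end{say}

\begin{say}[Case (a)]\label{a.pf}
First we justify the parenthetical remark in (a). If $H^2(X_0,\o_{X_0})=0$, then $(R^2g_*\o_X)_0=0$ and $(R^1g_*\o_X)_0\to H^1(X_0,\o_{X_0})$ is surjective. By the exponential sequence, every line bundle on $X_0$ then extends.

Set $d:=\dim B$. If $d=0$, then $X_0$ is projective and \cite[Thm.1]{kol} applies. So let $d\geq 1$. Replacing $A$ by a power, we may assume that $A=\pi^*\o(1)$ for a finite morphism $\pi:B\to\p^d$. Let $H$ be an extension of $h^*A$ to $X$.

A very general fiber of $h$ is abstractly isomorphic to the geometric generic fiber, and projectivity descends under field extensions. So the generic fiber of $h$ is projective. Choose a dense affine open subset $B^\circ\subset B$ over which $h$ is projective and $A$ is trivial. Set $U:=h^{-1}(B^\circ)$.

Fix $m$ as in Theorem~\ref{lift.thm} such that $\omega_X^{[m]}$ is invertible and the sections of $\omega_{X_0}^{[m]}$ generate 1-jets at every point of a dense, Zariski open, smooth subset $X_0^*\subset X_0$. Set
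$$
L_k:=\omega_X^{[m]}\otimes H^k,
$$
and let $V_k\subset H^0(X_0,L_k|_{X_0})$ be the subspace of sections that extend to a neighborhood of $X_0$.

\medskip
{\it Step 1. We have $\codim V_k=O(k^{d-1})$.}

Let $Q$ be the torsion submodule of the finite $\c\{t\}$-module $(R^1g_*L_k)_0$. It is a direct summand of finite length. The cohomology sequence of multiplication by $t$ on $L_k$ shows that
$$
\codim V_k=\dim\ker(t:Q\to Q)=\dim Q/tQ,
$$
and that $Q/tQ$ embeds into $H^1(X_0,L_k|_{X_0})$.

Take $\eta\in Q$, with $t^N\eta=0$. Then $\eta$ is the coboundary of a section $\sigma$ of $L_k/t^NL_k$. The image of $\eta$ in $H^1(X_0,L_k|_{X_0})$ is the obstruction to lifting $\sigma$ to $L_k/t^{N+1}L_k$. By GAGA, this obstruction can be computed algebraically.

By Theorem~\ref{lift.thm}, every section of $L_k|_U$ lifts to $\hat U$. Subtracting such a lift, dividing by $t$ and repeating, we see that $\sigma|_U$ also lifts to $\hat U$. Therefore
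$$
Q/tQ\subset\ker\bigl[H^1(X_0,L_k|_{X_0})\to H^1(U,L_k|_U)\bigr].
$$
For $k\gg 1$, Serre vanishing and the Leray spectral sequence give an injection
$$
H^1(X_0,L_k|_{X_0})\hookrightarrow H^0\bigl(B,R^1h_*\omega_{X_0}^{[m]}\otimes A^k\bigr).
$$
So $Q/tQ$ embeds into $H^0(B,{\mathcal T}\otimes A^k)$, where ${\mathcal T}\subset R^1h_*\omega_{X_0}^{[m]}$ is the subsheaf of sections supported on $B\setminus B^\circ$. The coherent sheaf ${\mathcal T}$ does not depend on $k$, and its support has dimension $\leq d-1$. This proves Step~1.

\medskip
{\it Step 2. For some $k$, the space $V_k$ generates 1-jets at a point of $X_0^*$.}

Let $l$ be a positive integer and $k=2dl$. The image of $X_0^*$ in $\p^d$ contains a dense open set. So, for general $a\in\c^d$, we can choose for every $\lambda\in\{1,\dots,l\}^d$ a point $x_\lambda\in X_0^*$ lying over $a+\lambda$. The polynomial
$$
\prod_{j=1}^d\ \prod_{\substack{1\leq i\leq l\\ i\neq\lambda_j}}(z_j-a_j-i)^2
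$$
has degree $\leq k$. It is nonzero at $a+\lambda$, and it vanishes to order $\geq 2$ at the other points of the grid. Multiplying these polynomials by sections of $\omega_{X_0}^{[m]}$, we see that
$$
H^0(X_0,L_k|_{X_0})\to\textstyle\bigoplus_\lambda\ L_k\otimes\o_{X_0}/{\mathfrak m}_{x_\lambda}^2
$$
is surjective.

Suppose that $V_k$ maps onto none of the summands. Then each summand carries a nonzero linear form that vanishes on $V_k$. These $l^d$ forms are linearly independent on $H^0(X_0,L_k|_{X_0})$, so $\codim V_k\geq l^d$. For $l\gg 1$ this contradicts Step~1.

\medskip
Now extend a basis of $V_k$ to $X$. Together with $t$, the extended sections define a meromorphic map $X\map\p^N\times\dd$ that is an immersion at some point. Thus $L_k$ is big over $\dd$, and $g$ is bimeromorphic to a projective morphism. By (\ref{known}.1--2) the plurigenera are constant. In view of Paragraph~\ref{disc.say}, this completes the proof of Theorem~\ref{main.thm}. \qed
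\end{say}

\begin{say}[Proof of Corollary~\ref{red.cor}]\label{red.pf}
Suppose that $Y'\to Y$ is a connected finite \'etale cover with $H^1(Y',\o_{Y'})\neq 0$. The general fiber of the Stein factorization of the Albanese morphism of $Y'$ has dimension $<\dim Y$, so it is tame.

Let $X\to\dd$ be a deformation of $Y$. Since $X$ retracts to $Y$, the cover extends to a finite \'etale cover $X'\to X$. Apply Proposition~\ref{desc.prop} to the relative Albanese morphism of $X'$, constructed in Paragraph~\ref{bc.pf}. We get that $X'_t$ is of general type for all small $t$, hence so is $X_t$. By (\ref{known}.2), the plurigenera of $X_t$ are constant. So $Y$ is tame by Paragraph~\ref{disc.say}, a contradiction. \qed
\end{say}

\section{Open problems}\label{open.sec}

The statement one would like to have is the one suggested in \cite[1.3]{kol}.

\begin{conj}\label{full.conj}
Every Moishezon space of general type with canonical singularities is tame.
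\end{conj}

{\it Comments.} We leave this open, even for smooth 3-folds. Our methods say nothing if $X_0$ is non-projective and no finite \'etale cover of it has a non-constant morphism to a projective space. Any proof has to use the canonical class, since small deformations of Moishezon manifolds need not be Moishezon \cite{cam, lp}.

The following special case may be more accessible.

\begin{conj}
Theorem~\ref{main.thm} holds without any of the assumptions \textup{(a)--(c)}.
\end{conj}

{\it Comments.} Suppose that $B$ is a curve. If its genus is positive, then the connected components of the Albanese fibers lie in the fibers of $h$, so case (c) applies. By case (a) and (\ref{cases.cor}.3), what remains is $B=\p^1$, with irregular general fiber and $H^2(X_0,\o_{X_0})\neq 0$. Theorem~\ref{lift.thm} still holds there, but we lack a line bundle on $X$ with which to carry out the count of Paragraph~\ref{a.pf}.

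\end{document}
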